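\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Er}{E_{\mathrm{rel}}}
\newcommand{\Eb}{E_{\mathrm{bulk}}}
\newcommand{\Ts}{T_{\mathrm{strong}}}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\title[De Giorgi type varifold solutions: a short proof]
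{De Giorgi type varifold solutions for mean curvature flow:
A short proof of Allen--Cahn convergence and weak-strong uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hensel and Laux proved that limits of the Allen--Cahn equation are
De~Giorgi type varifold solutions of two-phase mean curvature flow, and
that such solutions agree with the classical flow while it exists. We give
simpler proofs of both theorems in all dimensions. The original convergence
proof imports Ilmanen's equipartition theorem and Tonegawa's integrality
theorem. Here equipartition follows from a short covering argument at a
fixed time, and integrality from counting transitions along one line.
Weak-strong uniqueness is reduced to a single pointwise inequality.
\end{abstract}

\maketitle

\section{Introduction}

To continue mean curvature flow past its singularities, one needs a weak
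formulation. Brakke's varifold solutions \cite{Brakke} exist for all time,
but they may vanish abruptly. The distributional solutions of Luckhaus and
Sturzenhecker \cite{LS} cannot do so, but their construction assumes that no
area is lost in a limit. Hensel and Laux \cite{HL} found a formulation with
neither defect. It ties a varifold to a moving set by a transport equation
and imposes one energy inequality in De~Giorgi's form. Their two main
theorems say that the Allen--Cahn equation produces such solutions, and that
these solutions obey a weak-strong uniqueness principle. The purpose of this
note is to prove both theorems in a simpler way.

\medskip

The main difficulty in the convergence theorem is equipartition: the
gradient and potential parts of the energy must agree in the limit. In
\cite{HL} this is quoted from Ilmanen \cite{Ilmanen}, who derives it from a
Gaussian monotonicity formula, a clearing-out lemma and a density estimate
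forward in time. Integrality of the limit is quoted from Tonegawa
\cite{Tonegawa}. For $d=2,3$, Sato \cite{Sato} and Mugnai and R\"oger
\cite{MR} work instead at fixed times, which moves the difficulty into the
theorem of R\"oger and Sch\"atzle \cite{RS}. The recent work of Laux and
Takasao on systems \cite{LT} again obtains equipartition from the Gaussian
formula.

Our proof of equipartition uses one time slice and involves no limit
measure. Suppose that the discrepancy between the two parts of the energy is
a fixed fraction of the energy at all scales around a point of the
transition layer. Then the energy of balls around that point grows faster
than $r^{d-1}$, which is incompatible with the energy bound. So every point
of the layer has one good ball, and Besicovitch's theorem adds up the good
balls. The elliptic monotonicity identity and the estimate near the wells
that we use go back to Hutchinson and Tonegawa \cite{HT}; see also
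\cite{RS}. Selecting a good radius and then covering is the device of
Michael and Simon \cite{MS}. To our knowledge, equipartition has not been
derived in this way before.

For integrality we blow up and slice along normal lines. This is the
strategy that De~Rosa and Pigati \cite{DRP} use for stable anisotropic
critical points; see also \cite[Appendix~B]{LPS}. The energy is nearly the
same on most lines by Allard's constancy argument \cite{Allard86,DDG}, and
on one good line we count the transitions. We do use the Gaussian formula of
Huisken and Ilmanen \cite{Huisken,Ilmanen}, but only to bound the size of
the limit interface.

\medskip

For weak-strong uniqueness we keep the relative entropy of \cite{HL}, which
comes from \cite{FHLS}; see \cite{FLS} for a diffuse version. We extend the
velocity of the classical flow by $-(\Div\xi)\xi$, where $\xi$ extends its
normal, and we write all terms as integrals against the varifold. The
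estimate then comes down to showing that one explicit function of position
and direction vanishes to second order along the classical flow. Jerrard and
Smets \cite{JS} organize their argument for the binormal flow around a
pointwise inequality of the same kind. The multiplicity function, the
integrals over the reduced boundary and the splitting of the curvature
vector in \cite[Section~4]{HL} are no longer needed. We do not treat the
multi-phase extension proposed at the end of \cite{HL}.

\section{Main results}

Let $d\ge2$. An oriented varifold is a finite Radon measure on
$\R^d\times\Sph^{d-1}$, whose points we write as $(x,p)$. Its mass measure
is its projection to $\R^d$.

\begin{definition}[De Giorgi type varifold solutions \cite{HL}]\label{def}
Let $\sigma>0$. Let $\mu=(\mu_t)_{t\ge0}$ be a measurable family of oriented
varifolds with mass measures $\omega_t$, and put $\omega=\omega_t\,dt$. Let
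$\chi\in L^\infty((0,\infty);BV(\R^d;\{0,1\}))$ be such that each
$\chi(\cdot,t)$, $t>0$, is the indicator function of an open set, and let
$\chi(\cdot,0)=\chi_0\in BV(\R^d;\{0,1\})$. The pair $(\mu,\chi)$ is a
\emph{De~Giorgi type varifold solution} with initial data $(\mu_0,\chi_0)$
if there are $V\in L^2(\omega)$ and $\HH\in L^2(\omega;\R^d)$ such that, for
a.e.\ $T>0$, a.e.\ $t>0$, all $\zeta\in C_c^\infty(\R^d\times[0,\infty))$
and all $B\in C_c^\infty(\R^d;\R^d)$,
\begin{subequations}
\begin{gather}
\sigma\int\chi\zeta\,dx\,\Big|_0^T
=\sigma\int_0^T\!\!\int\chi\,\partial_t\zeta\,dx\,dt
-\int_0^T\!\!\int V\zeta\,d\omega,\label{transport}\\
\int\HH\cdot B\,d\omega_t=-\int(I-p\otimes p):\nabla B\,d\mu_t,
\label{curv}\\
\omega_T(\R^d)+\frac12\int_0^T\!\!\int\big(V^2+|\HH|^2\big)\,d\omega
\le\omega_0(\R^d),\label{DG}\\
\sigma\int B\cdot d\nabla\chi(\cdot,t)=\int B\cdot p\,d\mu_t,\label{compat}
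\end{gather}
\end{subequations}
and if \eqref{compat} also holds at $t=0$.
\end{definition}

In \cite{HL}, condition \eqref{curv} is written in the equivalent
time-integrated form. Compatibility of the initial data is implicit there:
it is used when the relative entropy is evaluated at time zero.

Let $W(u)=\frac14u^2(1-u)^2$ and $\phi(u)=\int_0^u\sqrt{2W}$. For a function
$u$ and $\eps>0$, define the energy density and the discrepancy by
\[
e=\frac1\eps W(u)+\frac\eps2|\nabla u|^2,\qquad
q=\frac1\eps W(u)-\frac\eps2|\nabla u|^2 .
\]
Let $u_\eps$ be the bounded classical solution of the Allen--Cahn equation
\begin{equation}\label{AC}
\partial_tu_\eps=\Delta u_\eps-\eps^{-2}W'(u_\eps)
\quad\text{in }\R^d\times(0,\infty)
\end{equation}
with bounded $C^1$ initial data, and let $e_\eps,q_\eps$ be the associated
densities. As in \cite{HL}, the data are \emph{well prepared} if
\begin{equation}\label{prep}
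\begin{gathered}
q_\eps(\cdot,0)\ge0,\qquad E_0:=\sup_\eps\int e_\eps(\cdot,0)\,dx<\infty,\\
e_\eps(\cdot,0)\,dx\wto\omega_0,\qquad
\int e_\eps(\cdot,0)\,dx\to\omega_0(\R^d)\quad\text{as }\eps\to0.
\end{gathered}
\end{equation}
By the isoperimetric inequality, one of the two limit phases at time zero
has finite volume. The problem is invariant under $u\mapsto1-u$, so we label
the wells such that this phase corresponds to the value $1$.

\begin{theorem}[Convergence of the Allen--Cahn equation]\label{thm1}
Assume \eqref{prep} and let $\sigma=\phi(1)$. Every sequence $\eps\to0$ has
a subsequence for which there is a De~Giorgi type varifold solution
$(\mu,\chi)$ such that
\[
u_\eps(\cdot,t)\to\chi(\cdot,t)\ \text{ in }L^1_{\mathrm{loc}},\qquad
e_\eps(\cdot,t)\,dx\wto\omega_t\qquad\text{for every }t\ge0 .
\]
Both convergences also hold in space-time. For all $0\le s<t$,
\begin{equation}\label{DGst}
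\omega_t(\R^d)+\frac12\int_s^t\!\!\int\big(V^2+|\HH|^2\big)\,d\omega
\le\omega_s(\R^d).
\end{equation}
For a.e.\ $t$, the unoriented varifold associated with $\sigma^{-1}\mu_t$ is
integer rectifiable.
\end{theorem}

This contains \cite[Theorem~1]{HL}, where \eqref{DGst} is obtained for
a.e.\ $s$ under an additional bound on second moments.

For the second theorem, let $(\A(t))_{t\in[0,\Ts]}$ be smoothly evolving
bounded domains whose boundaries $\I(t)$ move by mean curvature. Let $s_\I$
be the signed distance to $\I(t)$, positive in $\A(t)$. Fix $r_c\in(0,1)$
such that $s_\I$ is smooth on $\{|s_\I|<2r_c\}$, and set
\[
\xi=\kappa(s_\I)\nabla s_\I,\qquad\vartheta=\bar\vartheta(s_\I).
\]
Here $\kappa$ and $\bar\vartheta$ are smooth functions on $\R$ with
$\kappa(0)=1$ and $0\le\kappa(r)\le(1-r^2/r_c^2)_+$, such that
$\bar\vartheta(r)$ has the sign of $-r$ and
$\min\{|r|/r_c,1\}\le|\bar\vartheta(r)|\le1$. This includes the choices made
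in \cite{HL}. The relative entropy and the bulk error are
\[
\Er(t)=\int(1-p\cdot\xi)\,d\mu_t,\qquad
\Eb(t)=\sigma\int|\chi-\chi_{\A(t)}|\,|\vartheta|\,dx .
\]

\begin{theorem}[Stability and weak-strong uniqueness]\label{thm2}
There is a constant $C$, depending only on $\A$, $\kappa$ and
$\bar\vartheta$, such that every De~Giorgi type varifold solution satisfies,
for a.e.\ $T\in[0,\Ts]$,
\begin{align}
\Er(T)&\le\Er(0)+C\int_0^T\Er\,dt,\label{stab1}\\
\Eb(T)&\le\Eb(0)+\Er(0)+C\int_0^T(\Eb+\Er)\,dt.\label{stab2}
\end{align}
If the identities $\chi(\cdot,t)=\chi_{\A(t)}$ and
$\mu_t=\sigma|\nabla\chi(\cdot,t)|\otimes\delta_{\nabla\chi/|\nabla\chi|}$
hold at $t=0$, then they hold for a.e.\ $t\in[0,\Ts]$.
\end{theorem}

This is \cite[Theorem~2]{HL}. The constant $C$ in \eqref{stab2} is omitted
in the statement there, but it is present in the proof.

Besides basic measure theory and linear parabolic theory, we quote three
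classical results.
\begin{itemize}
\item \emph{Besicovitch's theorem.} If each point of $S\subset\R^d$ is the
centre of a given ball of radius at most $1$, then countably many of these
balls cover $S$ with overlap at most $C(d)$.
\item \emph{The weak $L^1$ estimate} \cite[Chapters~II--III]{Stein}. If
$\Gamma$ is the fundamental solution of the Laplacian in $\R^m$, then
$|\{|\nabla^2(\Gamma*g)|>\lambda\}|\le C\|g\|_{L^1}/\lambda$ for all
$g\in C_c^\infty(\R^m)$ and $\lambda>0$.
\item \emph{Allard's rectifiability theorem} \cite[5.5]{Allard72}. An
unoriented $(d-1)$-varifold with bounded first variation, whose mass measure
has positive upper $(d-1)$-density almost everywhere, is rectifiable. In
particular it is determined by its mass measure. The density hypothesis
holds if that measure is concentrated on countably many sets of finite $\Hd$
measure \cite[Theorem~3.2]{Simon}.
\end{itemize}

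\subsection*{Structure of the paper}
Theorem~\ref{thm1} is proved in Section~\ref{sec:ex} and Theorem~\ref{thm2}
in Section~\ref{sec:un}. The two sections are independent.

\section{Existence of solutions by Allen--Cahn approximation}\label{sec:ex}

In this section $C$ depends only on $d$, and $\delta\in(0,\frac14]$. We
often drop the index $\eps$ and the symbol $dx$. For a smooth function $u$,
put
\[
f=\frac1\eps W'(u)-\eps\Delta u,\qquad D=\frac{f^2}\eps,\qquad
\T=eI-\eps\nabla u\otimes\nabla u,\qquad S_\delta=\{\delta\le u\le1-\delta\}.
\]
Since $e-\eps|\nabla u|^2=q$, we have
\begin{equation}\label{T}
\Div\T=f\nabla u,\qquad\tr\T=(d-1)e+q,\qquad
|\Div\T|\le\sqrt{eD}\quad\text{if }q\ge0 .
\end{equation}
Solutions of \eqref{AC} satisfy $f=-\eps\partial_tu$, and hence the standard
energy identity
\begin{equation}\label{energy}
\frac d{dt}\int\varphi e=\int\big(\nabla\varphi\cdot\Div\T-\varphi D\big)
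\end{equation}
for smooth $\varphi$ that are constant outside a compact set. In particular
$\int e(\cdot,t)\le E_0$ and $\int_0^\infty\!\int D\le E_0$.

The first part of the next lemma is Ilmanen's parabolic version
\cite{Ilmanen} of Modica's inequality \cite{Modica}.

\begin{lemma}\label{lem:bounds}
We have $q_\eps\ge0$ for all $t\ge0$. For $t\ge2\eps^2$, we have
$|u_\eps|+\eps|\nabla u_\eps|+\eps^2|\nabla^2u_\eps|\le C_0$ with
$C_0=C_0(d)$.
\end{lemma}

\begin{proof}
The bounded function $w=-\eps q$ satisfies
\[
\eps^2(\partial_t-\Delta)w=W'(u)^2-\eps^4|\nabla^2u|^2,\qquad
\eps^2\nabla^2u\,\nabla u=\nabla w+W'(u)\nabla u .
\]
Where $w>0$ we have $\nabla u\ne0$, so
$\eps^2|\nabla^2u|\ge|W'(u)|-|\nabla w|/|\nabla u|$. There we also have
$|W'(u)|=|1-2u|\sqrt{W(u)}\le C_\eps|\nabla u|$. Hence
$(\partial_t-\Delta)w\le C_\eps|\nabla w|$ on $\{w>0\}$, and $w\le0$ by the
maximum principle. Since $W'$ grows cubically, comparison with spatially
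constant solutions gives $|u|\le C$ for $t\ge\eps^2$. Interior estimates for
$u(\eps x,\eps^2t)$ give the derivative bounds.
\end{proof}

Call $u\in C^\infty(\R^d)$ \emph{$\eps$-admissible} if $q\ge0$ and
$|u|+\eps|\nabla u|+\eps^2|\nabla^2u|\le C_0$. For such $u$, the gradient
bound gives a constant $c_\delta>0$ with
\begin{equation}\label{core}
\int_{B_\eps(y)}e\ge c_\delta\,\eps^{d-1}\qquad\text{for all }y\in S_\delta .
\end{equation}

Let $\psi_\eps=\phi(u_\eps)$, so that $|\nabla\psi_\eps|\le e_\eps$. Let
$\nu=\nabla u_\eps/|\nabla u_\eps|$, with a fixed unit vector as its value
where $\nabla u_\eps=0$. We use the varifolds
\[
\mu_t^\eps=dx\otimes\lambda,\qquad
\lambda=\tfrac12\big(e_\eps+|\nabla\psi_\eps|\big)\delta_\nu
+\tfrac12\big(e_\eps-|\nabla\psi_\eps|\big)\delta_{-\nu}.
\]
The weights are chosen so that
\begin{equation}\label{moments}
\int d\lambda=e_\eps,\qquad\int p\,d\lambda=\nabla\psi_\eps,\qquad
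\int(I-p\otimes p)\,d\lambda=\T_\eps-q_\eps\,\nu\otimes\nu .
\end{equation}

\begin{proposition}[Compactness]\label{prop:comp}
Along a subsequence, the following hold.
\begin{enumerate}
\item[(i)] $u_\eps\to\chi$ and $\psi_\eps\to\sigma\chi$ in
$C([0,T];L^1_{\mathrm{loc}})$ for all $T$, and $\chi(\cdot,t)$ is bounded in
$BV(\R^d;\{0,1\})$ uniformly in $t\ge0$.
\item[(ii)] $e_\eps(\cdot,t)\,dx\wto\omega_t$ and
$\int e_\eps(\cdot,t)\to\omega_t(\R^d)$ for every $t\ge0$.
\item[(iii)] $\mu_0^\eps\wto\mu_0$ and $\mu_t^\eps\,dt\wto\mu_t\,dt$, where
$\mu_t$ has mass measure $\omega_t$. Condition \eqref{compat} holds for $t=0$
and for a.e.\ $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $|\psi|\le C(1+W(u))$, $|\nabla\psi|\le e$ and
$|\partial_t\psi|=\sqrt{(e+q)D}$. So $\psi_\eps(\cdot,t)$ is bounded in
$BV_{\mathrm{loc}}$, and
$\|\psi_\eps(\cdot,t)-\psi_\eps(\cdot,s)\|_{L^1}\le E_0\sqrt{2|t-s|}$. By
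Arzel\`a--Ascoli a subsequence of $\psi_\eps$ converges. So does $u_\eps$,
because $|a-b|^2\le C|\phi(a)-\phi(b)|$. Its limit $\chi$ takes values in
$\{0,1\}$ since $\int W(u_\eps)\le\eps E_0$. The set $\{\chi(\cdot,t)=1\}$
has perimeter at most $E_0/\sigma$. Its volume is finite by the H\"older
estimate, hence uniformly bounded by the isoperimetric inequality.

(ii) By \eqref{T} and \eqref{energy}, the functions
$t\mapsto\int\varphi e_\eps$ are bounded in $BV(0,T)$ for each
$\varphi\in C_c^\infty$. Helly's theorem, applied to a countable dense set
of $\varphi$, gives the first claim. Now use \eqref{energy} with a cutoff
that is $0$ on $B_R$ and $1$ outside $B_{2R}$. It gives
\[
\int_{|x|>2R}e_\eps(\cdot,t)\le\int_{|x|>R}e_\eps(\cdot,0)+CE_0\sqrt t/R .
\]
By \eqref{prep} no mass escapes to infinity at time $0$, so none escapes at
time $t$.

(iii) Take weak limits and disintegrate over $\omega_t\,dt$. Then pass to
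the limit in the second identity of \eqref{moments}.
\end{proof}

The next lemma says that little energy lies near the wells; compare
\cite{HT,RS}.

\begin{lemma}\label{lem:wells}
If $u$ is $\eps$-admissible and $0\le\varphi\in C_c^1(\R^d)$, then
\[
\int_{\R^d\setminus S_\delta}\varphi e
\le4\delta\int\varphi e+4\eps\int(\varphi+|\nabla\varphi|)(e+D).
\]
\end{lemma}

\begin{proof}
Let $g(r)=r$ for $r\le\delta$ and $g(r)=r-1$ for $r\ge1-\delta$, with $g$
affine in between. Testing the definition of $f$ with $\varphi g(u)$ gives
\[
\int\varphi\Big(\eps g'(u)|\nabla u|^2+\frac1\eps g(u)W'(u)\Big)
=\int g(u)\big(\varphi f-\eps\nabla\varphi\cdot\nabla u\big).
\]
Outside $S_\delta$ we have $g'=1$ and $gW'\ge W$, so the bracket on the left
is at least $e$. On $S_\delta$ we have $g'\ge-4\delta$ and $gW'\ge0$, so it
is at least $-4\delta e$. On the right, use
$|g(u)|\le4\sqrt{W(u)}\le4\sqrt{\eps e}$, $|f|=\sqrt{\eps D}$ and
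$\eps|\nabla u|\le\sqrt{\eps e}$.
\end{proof}

We come to the key estimate, which replaces the appeal to Ilmanen's theorem.

\begin{proposition}[Equipartition]\label{prop:equi}
There is $\eps_0=\eps_0(d,\delta,E_0)>0$ such that every $\eps$-admissible
$u$ with $\eps\le\eps_0$ and $\int e\le E_0$ satisfies
\[
\int q\le C\delta\int(e+D).
\]
\end{proposition}

\begin{proof}
Let $\eps<\delta$. Since $q\le e$, Lemma~\ref{lem:wells} with
$\varphi\uparrow1$ gives the bound on $\R^d\setminus S_\delta$.

Let $y\in S_\delta$ and $m(r)=\int_{B_r(y)}e$. Apply the divergence theorem
to the field $\T(x)(x-y)$ on $B_r(y)$. By \eqref{T} and $\T\le eI$,
\[
r\,m'(r)\ge(d-1)\,m(r)+\int_{B_r(y)}q-r\int_{B_r(y)}|\Div\T| .
\]
We claim that some $r\in[\eps,\delta]$ satisfies
\begin{equation}\label{good}
\int_{B_r(y)}q\le\delta\int_{B_r(y)}\big(e+|\Div\T|\big).
\end{equation}
Otherwise $rm'\ge(d-1+\delta)m$ on $[\eps,\delta]$, and \eqref{core} gives
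\[
E_0\ge m(\delta)\ge(\delta/\eps)^{d-1+\delta}\,m(\eps)
\ge c_\delta\,\delta^{d-1+\delta}\,\eps^{-\delta}.
\]
This is false for small $\eps$, which proves the claim. By Besicovitch's
theorem, balls satisfying \eqref{good} cover $S_\delta$ with bounded
overlap. Sum \eqref{good} over them and use $|\Div\T|\le e+D$.
\end{proof}

For $t>0$, let $K_t^\delta$ be the closed set of points $y$ with
$\liminf_{\eps\to0}\dist(y,S_\delta)=0$, where $S_\delta$ is formed with
$u_\eps(\cdot,t)$ and $\eps$ runs through the subsequence of
Proposition~\ref{prop:comp}. A compact set disjoint from $K_t^\delta$ is
disjoint from $S_\delta$ for all small $\eps$.

\begin{lemma}\label{lem:size}
For every $t>0$ we have $\Hd(K_t^\delta)<\infty$.
\end{lemma}

\begin{proof}
Let $\rho(x,\tau)=(s-\tau)^{-(d-1)/2}\exp\big(-|x-z|^2/4(s-\tau)\big)$ for
$\tau<s$. Add the identity
$0=\int(\T:\nabla^2\rho+f\nabla u\cdot\nabla\rho)$ to \eqref{energy} with
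the weight $\rho$. Since $\partial_\tau\rho+\Delta\rho=-\rho/2(s-\tau)$ and
$\nabla^2\log\rho=-I/2(s-\tau)$, we obtain the formula of Huisken and
Ilmanen,
\[
\frac d{d\tau}\int\rho e
=-\int\frac\rho\eps\big(f-\eps\nabla u\cdot\nabla\log\rho\big)^2
-\int\frac{\rho\,q}{2(s-\tau)}\le0 .
\]
Given $y\in K_t^\delta$, take points $z=z_\eps\in S_\delta$ that converge to
$y$ along a subsequence, and take $s=t+\eps^2$. At $\tau=t$ we have
$\int\rho e\ge c_\delta/2$ by \eqref{core}. So the same holds at
$\tau=t-r^2$ for $0<r<\sqrt t$. Letting $\eps\to0$,
\[
\frac{c_\delta}2\,r^{d-1}\le\int\exp\big(-|x-y|^2/4r^2\big)\,d\omega_{t-r^2}(x).
\]
Sum this over an $r$-separated subset of $K_t^\delta$. The sum of the
Gaussians is at most $C$, so the subset has at most $CE_0r^{1-d}/c_\delta$
points. Hence that many balls of radius $r$ cover $K_t^\delta$, for every
small $r$.
\end{proof}

The last ingredient concerns flat limits. We write $x=(x',x_d)$, and
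$\nabla'$ for the gradient in $x'$.

\begin{proposition}[Integrality]\label{prop:int}
Let $u_k$ be $\eps_k$-admissible, with $\eps_k\to0$. Suppose that $\theta>0$
and
\[
e_k\,dx\wto\theta\,\Hd\llcorner\{x_d=0\},\qquad
q_k+D_k+\eps_k|\nabla'u_k|^2\to0\quad\text{in }L^1_{\mathrm{loc}} .
\]
Then $\theta\in\sigma\N$.
\end{proposition}

\begin{proof}
We drop the index $k$. Let $U$ be the unit ball of $\R^{d-1}$. Fix
$\eta\in C_c^\infty((-1,1);[0,1])$ with $\eta=1$ on $[-\frac12,\frac12]$,
and put $G(x')=\int\eta(x_d)\,e(x',x_d)\,dx_d$. Then $G\wto\theta$.

\step{Step 1: $G\to\theta$ in measure on $U$.}
Integrating the first $d-1$ components of $\Div\T=f\nabla u$ against $\eta$
gives $\nabla G=\Div R+b$, where
\[
R=\int\eta\,\eps\nabla'u\otimes\nabla'u\,dx_d,\qquad
b=\int(\eta f-\eta'\eps\,\partial_du)\nabla'u\,dx_d .
\]
Both tend to $0$ in $L^1_{\mathrm{loc}}$, by Cauchy--Schwarz. Fix
$\varphi\in C_c^\infty(\R^{d-1})$ with $\varphi=1$ on $U$. Then
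$\nabla(\varphi G)=\Div(\varphi R)+\beta$, where
$\beta=\varphi b+(GI-R)\nabla\varphi$ is bounded in $L^1$ and supported in a
fixed ball. Therefore
\[
\varphi G=\sum_{i,j}\partial_i\partial_j\big(\Gamma*\varphi R_{ij}\big)
+\sum_i\partial_i\Gamma*\beta_i .
\]
The first sum tends to $0$ in distributions, and in measure by the weak
$L^1$ estimate. So the second sum tends to $\varphi\theta$ in distributions.
It is precompact in $L^1_{\mathrm{loc}}$ because
$\nabla\Gamma\in L^1_{\mathrm{loc}}$, so it also converges in measure.

\step{Step 2: Counting transitions on one line.}
Fix $\delta$. By Lemma~\ref{lem:wells}, the energy in
$(U\times(-1,1))\setminus S_\delta$ is at most $C\delta\theta$ for large
$k$. By Step~1 and Chebyshev's inequality, we can choose $x'=x_k'\in U$ such
that, on the segment $L=\{x'\}\times[-1,1]$,
\[
G(x')\to\theta,\qquad
\int_L\big(q+\eps|\nabla'u|^2\big)+\int_{L\cap\{|x_d|\ge1/2\}}e\to0,\qquad
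\int_{L\setminus S_\delta}e\le C\delta\theta .
\]
Let $v=u(x',\cdot)$. The functions $W(v)$ and
\[
a=W(v)-\tfrac12\eps^2(v')^2=\eps\big(q+\tfrac\eps2|\nabla'u|^2\big)
\]
are nonnegative and $C/\eps$-Lipschitz. The integral of $a$ over $[-1,1]$
and that of $W(v)$ over $\{\frac12\le|x_d|\le1\}$ are $o(\eps)$. Hence
$a\to0$ uniformly on $[-1,1]$ and $W(v(\pm1))\to0$. So, for large $k$, we
have $v'\ne0$ on $L\cap S_\delta$, and the ends of $L$ lie outside
$S_\delta$. Thus $L\cap S_\delta$ consists of some number $N\ge0$ of
intervals, each of which $v$ maps monotonically onto $[\delta,1-\delta]$.
This gives
\[
\int_{L\cap S_\delta}|\phi(v)'|=N\sigma_\delta,\qquad
\sigma_\delta=\phi(1-\delta)-\phi(\delta).
\]
Since $q\ge0$, we have $\eps(v')^2\le|\phi(v)'|\le e$, and the outer terms
differ by $q+\eps|\nabla'u|^2$. Therefore
$|\theta-N\sigma_\delta|\le C\delta\theta+o(1)$. Let $k\to\infty$ and then
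$\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We work along the subsequence of Proposition~\ref{prop:comp}, which provides
$\chi$, $\mu$, the stated convergences and \eqref{compat}.

\step{Step 1: The limit is a solution.}
Integrate Proposition~\ref{prop:equi} over $t\in(2\eps^2,T)$, and use
$q\le e$ for earlier times. Letting $\eps\to0$ and then $\delta\to0$, we get
$\int_0^T\!\int q_\eps\to0$. By \eqref{energy} and
Proposition~\ref{prop:comp}(ii), for all $0\le s<t$,
\[
\int_s^t\!\!\int D_\eps\to M(s,t):=\omega_s(\R^d)-\omega_t(\R^d)\le E_0 .
\]
Let $\zeta$ and $B$ be smooth with compact support in $\R^d\times(s,t)$.
Recall that $|\partial_t\psi|=\sqrt{(e+q)D}$ and $|\Div\T|\le\sqrt{eD}$. By
\eqref{moments} and Cauchy--Schwarz,
\begin{align*}
\Big|\sigma\iint\chi\,\partial_t\zeta\Big|
&=\lim_{\eps\to0}\Big|\iint\zeta\,\partial_t\psi_\eps\Big|
\le M(s,t)^{1/2}\,\|\zeta\|_{L^2(\omega)},\\
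\Big|\iint(I-p\otimes p):\nabla B\,d\mu_\tau\,d\tau\Big|
&=\lim_{\eps\to0}\Big|\iint B\cdot\Div\T_\eps\Big|
\le M(s,t)^{1/2}\,\|B\|_{L^2(\omega)} .
\end{align*}
The Riesz representation theorem yields $V,\HH\in L^2(\omega)$ satisfying
\eqref{curv} and $\sigma\partial_t\chi=-V\omega$ in $\R^d\times(0,\infty)$.
The latter gives \eqref{transport}, because $\chi$ is continuous in time
with values in $L^1_{\mathrm{loc}}$. The same two estimates show that
$\int_s^t\!\int V^2\,d\omega$ and $\int_s^t\!\int|\HH|^2\,d\omega$ are each
at most $M(s,t)$. Their average gives \eqref{DGst}, and hence \eqref{DG}.

Now let $t>0$. On a closed ball disjoint from $K_t^{1/4}$, the continuous
function $u_\eps(\cdot,t)$ omits $[\frac14,\frac34]$ for small $\eps$, so
$\chi(\cdot,t)$ is a.e.\ constant there. By Lemma~\ref{lem:size}, the closed
set $K_t^{1/4}$ is Lebesgue null. Hence $\chi(\cdot,t)$ agrees a.e.\ with
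the indicator function of an open set.

\step{Step 2: The limit is integer rectifiable.}
For a.e.\ $t>0$, identity \eqref{curv} holds with
$\HH(\cdot,t)\in L^2(\omega_t)$, and $\liminf\int D_\eps(\cdot,t)<\infty$ by
Fatou's lemma. Fix such a $t$. Pass to a further subsequence along which
$\int D_\eps$ is bounded, $D_\eps\,dx\wto\gamma$ and
$\mu_t^\eps\wto\tilde\mu$. Then $\int q_\eps\to0$ by
Proposition~\ref{prop:equi}. So $\tilde\mu$ has bounded first variation, by
\eqref{T} and \eqref{moments}, and its mass measure is $\omega_t$.

Lemma~\ref{lem:wells} gives
$\omega_t(\R^d\setminus K_t^\delta)\le4\delta E_0$. Hence $\omega_t$ is
concentrated on $\bigcup_{j\ge4}K_t^{1/j}$. By Lemma~\ref{lem:size} and
Allard's theorem, $\mu_t$ and $\tilde\mu$ induce the same rectifiable
unoriented varifold. Let $\theta$ be its multiplicity and $n$ a unit normal.

For $\omega_t$-a.e.\ $x_0$, the measure $\omega_t$ has an approximate
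tangent plane at $x_0$ with multiplicity $\theta(x_0)>0$, the point $x_0$ is
a Lebesgue point of $n\otimes n$, and $\gamma(B_r(x_0))=O(r^{d-1})$. Choose
coordinates in which $x_0=0$ and the plane is $\{x_d=0\}$. The function
$u_\eps(r\,\cdot\,,t)$ is $(\eps/r)$-admissible. As $\eps\to0$, its
densities $e$, $(1-\nu_d^2)e$, $D$ and $q$ converge weakly to
\[
r^{1-d}\omega_t(r\,\cdot),\qquad
r^{1-d}\big((1-n_d^2)\omega_t\big)(r\,\cdot),\qquad
r^{3-d}\gamma(r\,\cdot)\qquad\text{and}\qquad0 .
\]
As $r\to0$, the first of these measures tends to
$\theta(x_0)\Hd\llcorner\{x_d=0\}$ and the others tend to $0$. Since
$\eps|\nabla'u|^2\le(1-\nu_d^2)e$, a diagonal sequence satisfies the
hypotheses of Proposition~\ref{prop:int}. Thus $\theta(x_0)\in\sigma\N$.
\end{proof}

\section{Weak-strong uniqueness}\label{sec:un}

In this section, constants depend only on $\A$, $\kappa$ and
$\bar\vartheta$. We write $s=s_\I$, $\kappa=\kappa(s)$ and
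$\kappa'=\kappa'(s)$, and we define
\[
h=-\Div\xi,\qquad B=h\xi,\qquad\Lambda(x,t,p)=1-p\cdot\xi(x,t).
\]
Thus $\Er(t)=\int\Lambda\,d\mu_t$. On $\{|s|\le r_c\}$ we have
$h=-\kappa'-\kappa\Delta s$. Moreover $\kappa'=O(|s|)$, because $\kappa$ is
maximal at $0$. Motion by mean curvature means that $\partial_ts=\Delta s$
on $\I$. Hence the smooth function $h+\partial_ts$ vanishes on $\I$, and
\begin{equation}\label{mcf}
h+\partial_ts=s\,w\quad\text{on }\{|s|\le r_c\},\text{ with }w\text{ smooth}.
\end{equation}

\begin{lemma}\label{lem:point}
On $\R^d\times[0,\Ts]\times\Sph^{d-1}$,
\[
F:=\tfrac12h^2+\tfrac12|B|^2+(I-p\otimes p):\nabla B-p\cdot\partial_t\xi
\le C\Lambda .
\]
\end{lemma}

\begin{proof}
Where $|s|>r_c$ we have $F=0$. Elsewhere put $n=\nabla s$ and write
$p=\alpha n+\tau$ with $\tau\perp n$. Then $\Lambda=1-\alpha\kappa$ with
$0\le\kappa\le1-s^2/r_c^2$, and $|\tau|^2=1-\alpha^2$. It follows that
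\[
s^2+(1-\kappa)+(1-\alpha)+|\tau|^2\le C\Lambda .
\]
Since $|n|=1$, we have $\nabla^2s\,n=0$ and $n\cdot\nabla\partial_ts=0$.
With $B=h\kappa n$ and $\tau\cdot\nabla s=0$, we compute
\begin{align*}
\tfrac12h^2+\tfrac12|B|^2&=h^2+O(\Lambda),\\
(I-p\otimes p):\nabla B
&=h\kappa\big(\Delta s-\tau\cdot\nabla^2s\,\tau\big)
+\big(|\tau|^2n-\alpha\tau\big)\cdot\nabla(h\kappa)
=h\Delta s-\tau\cdot\nabla h+O(\Lambda),\\
p\cdot\partial_t\xi
&=\alpha\kappa'\partial_ts+\kappa\,\tau\cdot\nabla\partial_ts
=\kappa'\partial_ts+\tau\cdot\nabla\partial_ts+O(\Lambda).
\end{align*}
Now $h+\Delta s=-\kappa'+O(\Lambda)$, so \eqref{mcf} gives
\[
F=-(\kappa'+\tau\cdot\nabla)(h+\partial_ts)+O(\Lambda)
=-s\,(\kappa'w+\tau\cdot\nabla w)+O(\Lambda)=O(\Lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We will use \eqref{compat} in the form
\begin{equation}\label{ibp}
-\sigma\int\chi\Div X\,dx=\int p\cdot X\,d\mu_t,\qquad
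X\in C_c^\infty(\R^d;\R^d).
\end{equation}

\step{Step 1: The relative entropy.}
By \eqref{ibp}, we have $\Er(t)=\omega_t(\R^d)-\sigma\int\chi h\,dx$ and
$\sigma\int\chi\,\partial_th\,dx=\int p\cdot\partial_t\xi\,d\mu_t$. So
\eqref{DG} and \eqref{transport} with $\zeta=h$ give
\[
\Er(T)-\Er(0)\le\int_0^T\!\!\int
\Big(-\tfrac12V^2-\tfrac12|\HH|^2+Vh-p\cdot\partial_t\xi\Big)\,d\mu_t\,dt .
\]
Add $\HH\cdot B+(I-p\otimes p):\nabla B$ to the integrand. By \eqref{curv}
this does not change the integral. The integrand becomes
$F-\frac12(V-h)^2-\frac12|\HH-B|^2$, and Lemma~\ref{lem:point} yields
\begin{equation}\label{rel}
\Er(T)+\frac12\int_0^T\!\!\int(V-h)^2\,d\omega
\le\Er(0)+C\int_0^T\Er\,dt .
\end{equation}
This proves \eqref{stab1}.

\step{Step 2: The bulk error.}
By the sign of $\vartheta$, we have
$\Eb=\sigma\int(\chi-\chi_\A)\vartheta\,dx$. Identity \eqref{transport}
extends to $\zeta=\vartheta$ by a cutoff, since $\chi(\cdot,t)$ is bounded
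in $L^1$ and $V$ is $\omega$-integrable on $\R^d\times(0,T)$. As $\vartheta$
vanishes on $\I$, we get
\[
\Eb(T)-\Eb(0)=\sigma\int_0^T\!\!\int(\chi-\chi_\A)\,\partial_t\vartheta\,dx\,dt
-\int_0^T\!\!\int V\vartheta\,d\omega .
\]
The smooth function $\partial_t\vartheta+\Div(\vartheta B)$ vanishes for
$|s|\ge r_c$, and on $\I$ by \eqref{mcf}. Hence it is bounded by
$C|\vartheta|$. Use \eqref{ibp} with $X=\vartheta B$, together with
$\int_{\A(t)}\Div(\vartheta B)\,dx=0$, to obtain
\[
\Eb(T)-\Eb(0)\le\int_0^T\!\!\int\vartheta\,(p\cdot B-V)\,d\mu_t\,dt
+C\int_0^T\Eb\,dt .
\]
Since $\vartheta^2\le C\Lambda$,
\[
\vartheta\,(p\cdot B-V)=\vartheta\,(h-V)-\vartheta h\Lambda
\le\tfrac12(V-h)^2+C\Lambda .
\]
Adding \eqref{rel} proves \eqref{stab2}.

\step{Step 3: Uniqueness.}
For the stated initial data, $\Er(0)=\Eb(0)=0$. By Gronwall's inequality,
both errors vanish for a.e.\ $t$. From $\Eb(t)=0$ we get
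$\chi(\cdot,t)=\chi_{\A(t)}$ almost everywhere. From $\Er(t)=0$ we get
$p=\xi(x,t)$ for $\mu_t$-a.e.\ $(x,p)$. Then \eqref{compat} reads
$\sigma\nabla\chi=\xi\,\omega_t$, with $|\xi|=1$ $\omega_t$-almost
everywhere. Hence $\omega_t=\sigma|\nabla\chi|$ and
$p=\nabla\chi/|\nabla\chi|$.
\end{proof}

\end{document}
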